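\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\barPhi}{\overline{\Phi}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\tR}{\widetilde R}
\newcommand{\tPi}{\widetilde\Pi}
\newcommand{\negl}{O(h^\infty)}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{On the Simes inequality for two-sided p-values under Gaussian dependence}
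\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is an open problem whether the Simes test has size at most its nominal level $q$ for $K$ two-sided Gaussian tests with an arbitrary correlation matrix. We prove that it does, with no error term, under conditions on the two extreme eigenvalues alone. For every $d\in(0,1)$ there is $\kappa_0>0$ such that the size is at most $q$ whenever $\lambda_{\min}\ge d$, $q\le1-d$ and $q\lambda_{\max}\le\kappa_0K$. Equality then holds only under independence. Thus, among matrices with $\lambda_{\min}\ge d$, the test is valid on one interval of small levels in all dimensions. It is also valid at any fixed level, such as $0.05$, for all large $K$ if the mean squared correlation tends to zero. No sparsity, decay rate or sign pattern is assumed. The proof embeds the p-values in Poisson processes with convex intensities and shows that the resulting slack exceeds the cost of the added points.
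\end{abstract}

\section{Introduction}\label{sec:intro}

The Simes test \citep{Simes1986} rejects the global null for $K$ hypotheses if, for some $k$, the $k$th smallest p-value is at most $kq/K$. Its size is the false discovery rate (FDR) of the Benjamini--Hochberg (BH) procedure \citep{BH1995} when all nulls are true. The size equals $q$ for independent uniform p-values and is at most $q$ under positive regression dependence \citep{Sarkar1998,BY2001}. Without assumptions it can exceed $q$ by a factor of order $\log K$ \citep{Hommel1983}. The bound by $q$ is called the Simes inequality.

For one-sided Gaussian p-values the inequality can fail \citep{SamuelCahn1996}. \citet{LyuWang2026} show that the worst-case size is $q\{1+o(1)\}$ as $q\downarrow0$ for fixed $K$, and that false nulls can produce a larger FDR. For two-sided Gaussian p-values, BH was long believed to control the FDR under every correlation matrix. \citet{Dobriban2026} and \citet{Lei2026} disprove this, but their examples contain false nulls. The case of the global null remains open \citep{Zhang2026,Wei2026}, and it is our subject.

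Let $X\sim N(0,\Sigma)$, where $\Sigma=(\rho_{ij})$ is a $K\times K$ correlation matrix with extreme eigenvalues $\lambda_{\min}$ and $\lambda_{\max}$. Let $P_i=2\barPhi(|X_i|)$, where $\barPhi=1-\Phi$ is the standard normal survival function. Theorem~\ref{thm:main} states that the Simes inequality holds whenever
\[
 \lambda_{\min}\ge d,\qquad q\le1-d,\qquad \frac{q\lambda_{\max}}K\le\kappa_0(d),
\]
where $\kappa_0(d)>0$ depends only on $d$. The first condition says that a fraction $d$ of the variance of each statistic is independent noise. The remaining part may have any correlation structure.

The last condition holds in two regimes (Corollary~\ref{cor:regimes}). Since $\lambda_{\max}\le K$, it holds for $q\le\kappa_0(d)$ in every dimension. This covers factor models with any number of factors and arbitrary loadings, provided that the residual variances are at least $d$. It also holds at any fixed level once $\lambda_{\max}/K$ is small. This covers, for all large $K$, every stationary sequence whose spectral density is bounded away from zero, however slowly its correlations decay.

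We do not settle the full conjecture. Singular matrices are excluded, and so is a factor carrying a large share of the total variance when $q$ is not small. We also do not compute $\kappa_0(d)$, so the theorem does not certify a particular numerical pair $(K,q)$.

There are two obstacles to an exact bound. The acceptance region is not convex, so the usual Gaussian inequalities for symmetric sets do not apply. Moreover, independence gives equality, so every error must be compared with a quantity that vanishes at $\Sigma=I$. We condition on the correlated part of $X$ and view each p-value as the first point of a Poisson process. The cumulative intensity is an even convex function of the conditioning variable. Counting all points of the processes therefore restores log-concavity, and the leave-one-out formula for the size becomes $q-D$ with $D\ge0$. We then show that the added points cost at most $D/2$.

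The closest results are those of \citet{Zhang2026} and \citet{Wei2026}. Zhang proves the inequality for all $\Sigma$ at levels below a threshold that may depend on $K$, and for $K=3$ near $q=0.05$. For large $K$, Zhang treats covariance graphs of bounded or slowly growing degree and independent blocks of size $O(\log\log K)$. Those classes contain singular matrices, so they are not included in ours. Wei bounds the size by $eq$ for all $K$ and $\Sigma$, and proves the exact inequality in a neighborhood of independence for each fixed $K$. Earlier exact results, such as that of \citet{Sarkar1998}, use total positivity of $(|X_1|,\ldots,|X_K|)$, which restricts the signs in $\Sigma^{-1}$ \citep{KarlinRinott1981}.

We take from \citet{Wei2026} the idea of stopping on symmetric convex sets and applying Pr\'ekopa's theorem, which is in the spirit of \citet{Sidak1967}. The leave-one-out formula goes back to \citet{BY2001}, and \citet{LyuWang2026} use it for their stability bound. Dominating a Bernoulli variable by a Poisson variable of mean $-\log(1-p)$ is classical \citep{Serfling1978}. Our contribution is to use the convexity of this mean and to compare the cost of the domination with the slack $D$.

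Section~\ref{sec:model} states the result and its consequences. Section~\ref{sec:poisson} constructs the Poisson majorant, Section~\ref{sec:slack} bounds the slack from below, and Section~\ref{sec:cost} bounds the cost. Section~\ref{sec:proof} combines these estimates. The longer arguments are deferred to the appendices.

\section{Model and main result}\label{sec:model}

\subsection{The exact bound}

For $p\in[0,1]^K$ with ordered coordinates $p_{(1)}\le\cdots\le p_{(K)}$, let $S_K(p)=\min_kKp_{(k)}/k$. Throughout, $X\sim N(0,\Sigma)$ and $P_i=2\barPhi(|X_i|)$. For $q<1/2$, the event $\{S_K(P)\le q\}$ is the one-sided Simes event for the $2K$ statistics $(X,-X)$. Our model is thus the sign-symmetric part of the global-null model of \citet{LyuWang2026}.

\begin{theorem}\label{thm:main}
For every $d\in(0,1)$ there are $\kappa_0\in(0,1/e)$ and $C<\infty$ with the following property. If $K\ge1$, $\lambda_{\min}\ge d$, $0<q\le1-d$ and $q\lambda_{\max}\le\kappa_0K$, then
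\[
 \PP\{S_K(P)\le q\}\le q-\frac{(q/K)^2}{\{\log(K/q)\}^{C}}\sum_{i\ne j}\rho_{ij}^2 .
\]
In particular, the size is at most $q$, with equality if and only if $\Sigma=I$.
\end{theorem}

\begin{corollary}\label{cor:regimes}
\textup{(i)} If $q\le\min\{\kappa_0(d),1-d\}$, then
\[
 \sup_{K\ge1}\ \sup_{\Sigma:\,\lambda_{\min}\ge d}\PP\{S_K(P)\le q\}=q .
\]
\textup{(ii)} Fix $q_1<1$. Suppose a sequence of correlation matrices satisfies $\liminf\lambda_{\min}>0$ and $K^{-2}\sum_{i,j}\rho_{ij}^2\to0$ as $K\to\infty$. Then, for all large $K$, the Simes inequality holds at every level $q\le q_1$.
\end{corollary}

\begin{proof}
Use $\lambda_{\max}\le K$ for (i) and $\lambda_{\max}^2\le\sum_{i,j}\rho_{ij}^2$ for (ii).
\end{proof}

Principal submatrices inherit the bound $\lambda_{\min}\ge d$. At the levels in (i), the Simes test is therefore valid for every intersection hypothesis. So are the closed testing procedure of \citet{Hommel1988} and the Simes-based simultaneous bounds of \citet{GoemanSolari2011}. For an arbitrary $\Sigma$, part (i) applies to $\sqrt{1-d}\,X+\sqrt d\,Z$, where $Z$ is simulated standard normal noise.

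The theorem also controls the false discovery proportion (FDP) of BH when some nulls are false.

\begin{corollary}\label{cor:fdp}
Apply BH at level $q$ to $K$ p-values. Suppose that the $m_0\ge1$ true-null p-values are two-sided Gaussian with correlation matrix $\Sigma_0$, and let the others be arbitrary. If $0<x\le1$, $\lambda_{\min}(\Sigma_0)\ge d$, $m_0q/(Kx)\le1-d$ and $q\lambda_{\max}(\Sigma_0)\le\kappa_0Kx$, then
\[
 \PP(\FDP\ge x)\le\frac{m_0q}{Kx}.
\]
\end{corollary}

\begin{proof}
We use the linking argument of \citet{Su2018}. If BH makes $R\ge1$ rejections, of which at least $xR$ are false, then the Simes function of the true-null p-values is at most $m_0q/(Kx)$. Apply Theorem~\ref{thm:main} at this level.
\end{proof}

\subsection{Conventions}

The case $K=1$ is trivial, so assume $K\ge2$ and the hypotheses of Theorem~\ref{thm:main}. Put
\[
 \delta=d/4,\quad v=1-\delta,\quad \eta=\delta^2/100,\quad \gamma=\eta^3,\quad
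 h=q/K,\quad L=\log(1/h),\quad \kappa=h\lambda_{\max}.
\]
We first choose a small $t_*>0$ depending on $d$, and then a much smaller $\kappa_0$. Since $h\le\kappa\le\kappa_0$, we may take $L$ as large as we wish. Constants $C$ depend only on $d$, and not on $t_*$. We write $A\lesssim B$ for $A\le L^CB$; this notation also absorbs constants that depend on $t_*$. A quantity is $\negl$ if it is $O(h^r)$ for every fixed $r$. This notation and $o(1)$ refer to $h\to0$ and are uniform in $K$, $q$ and $\Sigma$.

Let $t_k=kh$ and $c_k=\barPhi^{-1}(t_k/2)$. Let $k_0$ and $n$ be the powers of two with
\[
 L^{10}\le k_0<2L^{10},\qquad t_*/2<t_n\le t_* .
\]
Put $\cD=\{1,2,4,\ldots,n\}$ and $\eps=L^{-3}$. We allow $n>K$. For $k\le n$, the Mills bounds give
\begin{equation}\label{eq:mills}
 \frac{e^{-c_k^2/2}}{Cc_k}\le t_k\le e^{-c_k^2/2},\qquad
 \log(1/t_k)\le c_k^2\le2\log(1/t_k),\qquad c_{2k_0}=c_1-o(1).
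\end{equation}
We write $\phi_s$ for the $N(0,s)$ density and $\phi=\phi_1$.

We use three results on convexity.
\begin{itemize}
\item[(P)] Marginals of log-concave functions are log-concave \citep{Prekopa1973}. Hence, if $H$ is even and log-concave and $(Y,W)$ is centered Gaussian, then $z\mapsto\EE[H(Y)\mid W=z]$ is even and log-concave. It is nonincreasing along rays from zero, and its value at zero is at least $\EE H(Y)$.
\item[(E)] If $\mu$ is a nondegenerate Gaussian measure, $A$ and $B$ are convex sets of positive measure, and $0\le\tau\le1$, then $\Phi^{-1}\mu((1-\tau)A+\tau B)\ge(1-\tau)\Phi^{-1}\mu(A)+\tau\Phi^{-1}\mu(B)$ \citep{Ehrhard1983}.
\item[(BL)] Let $W(x,z)$ be smooth and convex, with $x$ real and $\nabla_z^2W$ positive definite. Suppose that $e^{-\psi(x)}=\int e^{-W(x,z)}\dd z$ can be differentiated twice under the integral sign. Then $\psi''(x)$ is at least the mean of $\min_\zeta\,(1,\zeta)\nabla^2W(x,z)(1,\zeta)^{\mathsf T}$ under the density proportional to $e^{-W(x,\cdot)}$ \citep[Theorem~4.2]{BrascampLieb1976}.
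\end{itemize}

\section{A Poisson majorant}\label{sec:poisson}

Write $X=Y+\sqrt\delta Z$, where $Z\sim N(0,I)$ is independent of $Y\sim N(0,\Gamma)$ and $\Gamma=\Sigma-\delta I$. Given $Y$, the p-values are independent, with distribution functions
\[
 F(t,Y_j),\qquad F(t,y)=\PP\{2\barPhi(|y+\sqrt\delta Z_1|)\le t\}.
\]
Set $\Lambda(t,y)=-\log\{1-F(t,y)\}$, $F_k=F(t_k,\cdot)$ and $\Lambda_k=\Lambda(t_k,\cdot)$. For $k\le n$,
\begin{equation}\label{eq:F}
 \frac1{Cc_k}e^{-(c_k-|y|)_+^2/(2\delta)}\le F_k(y)\le2e^{-(c_k-|y|)_+^2/(2\delta)} .
\end{equation}

\begin{lemma}\label{lem:one}
For $k\le n$, the function $\Lambda_k$ is even and convex, and it satisfies:
\begin{enumerate}
\item[\textup{(a)}] $F_k\le\Lambda_k''\le1/\delta$, $\ (\Lambda_k')^2\le2\Lambda_k/\delta$, and $|\Lambda_k'|+\Lambda_k''\le CL\Lambda_k$;
\item[\textup{(b)}] $\Lambda_k\le(1+\Lambda_k)F_k\le C(1+y^2)F_k$, and $\Lambda_k(y)\le t_k^{\eta^2}$ if $|y|\le(1-\eta)c_k$;
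\item[\textup{(c)}] $\EE(\Lambda_kF_k)(Y_j)\le t_k^{1+\gamma}$ and $\EE\Lambda_k(Y_j)\le t_k+t_k^{1+\gamma}$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:prelim}. Attach to index $j$ the point $P_j$ and the points of a Poisson process on $(P_j,1)$ with mean measure $\Lambda(\mathrm dt,Y_j)$, independently over $j$ given $(Y,Z)$. Given $Y$ alone, the resulting point sets are independent Poisson processes with cumulative intensities $\Lambda(\cdot,Y_j)$. Let $\xi_{j,k}$ be the number of points of index $j$ in $[0,t_k]$.

The \emph{crossing rank} of a collection of points is the largest $k\le n$ such that at least $k$ of them lie in $[0,t_k]$, or zero if there is no such $k$. Let $\tR$ be the crossing rank of all the points. Let $\tR_i\ge1$ be the crossing rank after the points of index $i$ are replaced by a single zero. Given $Y$, it is independent of $P_i$. Let $\nu_k$ be the law of $|X_i|$ given $P_i\le t_k$, and define
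\[
 H_{i,k}(y)=\PP(\tR_i\le k\mid Y=y),\quad
 u_{i,k}(x)=\PP(\tR_i\le k\mid X_i=x),\quad
 A_{i,k}=\nu_k(u_{i,k}),
\]
\[
 \sigma_{i,k}=\nu_{k+1}(u_{i,k})-A_{i,k},\quad
 D_i=\sum_{k<n}\sigma_{i,k},\quad D=h\sum_iD_i,\quad m_k=h\sum_i(1-A_{i,k}).
\]
We call $D$ the slack. Let $\Pi$ be the probability, given $Y$, that the original p-values have positive crossing rank. We compare it with
\[
 \tPi=\sum_i\EE\bigl[\one\{P_i\le h\tR_i\}/\tR_i\mid Y\bigr].
\]

\begin{proposition}\label{prop:slack}
Each $u_{i,k}$ is even and log-concave, $\sigma_{i,k}\ge0$, and $A_{i,k}$ is nondecreasing in $k$. Moreover,
\[
 \EE\tPi=q-D,\qquad
 \sum_i\EE\frac{\one\{P_i\le h\tR_i,\ \tR_i>k\}}{\tR_i}\le m_k\quad(1\le k<n).
\]
\end{proposition}

\begin{proof}
Put $M_{i,l}(y)=\sum_{j\ne i}\Lambda_l(y_j)$, and let $T_1<T_2<\cdots$ be the arrival times of a unit-rate Poisson process. Then
\begin{equation}\label{eq:arrival}
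 H_{i,k}(y)=\PP\{T_{l-1}>M_{i,l}(y)\text{ for }k<l\le n\}.
\end{equation}
The event is convex in $(T,y)$, and $(T_1,\ldots,T_n)$ has a log-concave density. By (P), $H_{i,k}$ and $u_{i,k}$ are even and log-concave. Since $\nu_k$ is stochastically larger than $\nu_{k+1}$, we get $\sigma_{i,k}\ge0$ and $A_{i,k}\le A_{i,k+1}$. The $i$th term of the second sum is
\[
 h\sum_{l=k+1}^n\nu_l(u_{i,l}-u_{i,l-1})=h\Bigl(1-A_{i,k}-\sum_{l=k}^{n-1}\sigma_{i,l}\Bigr).
\]
This proves the inequality. For the identity, take $k=1$ and add the contribution $hA_{i,1}$ of $\{\tR_i=1\}$.
\end{proof}

The only loss in passing from $\Pi$ to $\tPi$ comes from indices with several small points.

\begin{lemma}\label{lem:repeat}
For every $k\ge0$,
\[
 \one\{\tR>k\}\le\sum_i\frac{\one\{P_i\le h\tR_i,\ \tR_i>k\}}{\tR_i}
 +\sum_{l\in\cD}\frac2l\one\{\tR>\max(k,l/2)\}\sum_j\xi_{j,l}\one\{\xi_{j,l}\ge2\}.
\]
Also, $\Pi\le\PP(\tR>0\mid Y)$ and $\EE[\xi_{j,l}\one\{\xi_{j,l}\ge2\}\mid Y]=(\Lambda_lF_l)(Y_j)$.
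\end{lemma}

\begin{proof}
Suppose $\tR=r>k$, so that $1\le\sum_j\xi_{j,r}/r$. If $\xi_{i,r}=1$, then $P_i\le t_r$. Replacing the points of index $i$ by one zero preserves the count at rank $r$ and does not raise it at higher ranks, so $\tR_i=r$. The indices with $\xi_{j,r}\ge2$ are covered by the term with $l/2<r\le l$. The other two assertions are immediate.
\end{proof}

At ranks above $k_0$, the crossing is nearly determined by $Y$. Put $M_l=\sum_j\Lambda_l(Y_j)$ and, for $k_0\le k<n$,
\[
 N_k=\max_{k<l\le n}\frac{M_l}l,\qquad N_{i,k}=\max_{k<l\le n}\frac{M_{i,l}}l .
\]
These are even convex functions of $Y$. Since $\eps^2k_0\ge L^4$, the Poisson Chernoff bounds give
\begin{equation}\label{eq:chernoff}
 \one\{N_k>1+\eps\}-\negl\le\PP(\tR>k\mid Y)\le\one\{N_k>1-\eps\}+\negl .
\end{equation}
The same holds for $(\tR_i,N_{i,k})$, even if a second zero is added. Define
\[
 \cB_k=\{N_k>1-4\eps\},\quad \cB=\cB_{k_0},\quad b=\PP(\cB),\quad
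 \cC=\{N_{k_0}\le1-\eps\},\quad \cT=\cB\cap\cC .
\]
On $\cC$ we have $M_{k_0}\le k_0+1$, and hence $\max_j|Y_j|\le L^6$.

We also need a smooth even cutoff $\chi(y)\in[0,1]$ with
\begin{equation}\label{eq:chi}
 \one_{\cB^c}\le\chi\le\one_{\cC},\qquad
 |\partial_\theta\chi|+|\partial_\theta^2\chi|\lesssim\one_{\cT}\quad\text{for }\|\theta\|_\infty\le C,
\end{equation}
where $\partial_\theta$ is the directional derivative. Let $N^\sharp$ be the $\ell^r$ norm of $(M_l/l)_{k_0<l\le n}$ with $r=L^5$, so that $N_{k_0}\le N^\sharp\le(1+\eps)N_{k_0}$. Let $\chi$ be a smooth function of $N^\sharp$ that falls from one to zero on $[1-2\eps,1-\eps]$. Lemma~\ref{lem:one}(a) gives the derivative bounds.

\section{Lower bounds on the slack}\label{sec:slack}

Put $a=\delta^2/4$. We begin with two preliminary lemmas, both proved in Appendix~\ref{app:prelim}. The second says that the exact position of the threshold in \eqref{eq:chernoff} matters little.

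\begin{lemma}\label{lem:apriori}
We have $\PP(N_{k_0}\le1-\delta)\ge\delta/2$, $u_{i,k}(0)\ge a$ for all $k$, and $A_{i,n-1}\ge1/2$. Also, $H_{i,k-1}\ge H_{i,k}^2/4$ for $2\le k<n$.
\end{lemma}

\begin{lemma}\label{lem:robust}
Let $k_0\le k<n$. Then
\begin{enumerate}
\item[\textup{(a)}] $\PP(\cB_k)\le\{1+o(1)\}\PP(\tR>k)+\negl$;
\item[\textup{(b)}] $\PP(\cB_k\mid P_i\le t_k)\le2(1-A_{i,k})+\negl$;
\item[\textup{(c)}] $A_{i,l}\ge A_{i,k}-C\tau c_k^2$ if $\eps\le\tau\le\delta/8$ and $\max\{k_0,(1-\tau)k\}\le l\le k$.
\end{enumerate}
\end{lemma}

The next result shows that any effect of a small $P_i$ on $\tR_i$ produces slack. For $k\ge4k_0$, the factor lost is a power of $c_k$ and not of $L$. This is what makes the theorem uniform in $K$.

\begin{proposition}\label{prop:effect}
For every $i$:
\begin{enumerate}
\item[\textup{(a)}] if $A_{i,k}<a/2$ for some $k\ge2k_0$, then $D_i\ge1/(Cc_k^4)$;
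\item[\textup{(b)}] $u_{i,k/2}(0)-A_{i,k}\le Cc_k^4D_i$ for $k\in\cD$ with $4k_0\le k<n$;
\item[\textup{(c)}] $u_{i,k}(0)-A_{i,k}\lesssim D_i$ for $k\le2k_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Drop the index $i$, and write $u=u_k$, $c=c_k$ and $\Delta=u(c)-A_k\ge0$. The law $\nu_{k+1}$ is a mixture of $\nu_k$ and a law on $[c_{k+1},c]$, the latter with weight $1/(k+1)$. Hence $\sigma_k\ge\Delta/(k+1)$. Log-concavity gives
\[
 u(c+1/c)\le u(c)\{u(c)/u(0)\}^{1/c^2}\le u(c)\bigl[1-\{u(0)-u(c)\}/c^2\bigr].
\]
As $\nu_k[c+1/c,\infty)\ge1/10$, we get $\Delta\ge A_k\{u(0)-u(c)\}/(10c^2)$. Since $u(0)-A_k=u(0)-u(c)+\Delta$, it follows that
\begin{equation}\label{eq:step}
 \sigma_k\ge\frac{A_k\{u_k(0)-A_k\}}{Ckc_k^2}.
\end{equation}

Suppose that some $A_k<a/2$, and let $r$ be the smallest index with $A_r\ge a/2$. By Lemma~\ref{lem:apriori}, $2\le r<n$. If $r\ge2k_0$, Lemma~\ref{lem:robust}(c) with $\tau=1/(Cc_r^2)$ gives $a/4\le A_l<a/2$ for $(1-\tau)r\le l<r$. Summing \eqref{eq:step} over these $l$ gives $D_i\ge1/(Cc_r^4)$, which proves (a). If $r<2k_0$, Lemma~\ref{lem:apriori} and Jensen's inequality give
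\[
 A_{r-1}+\sigma_{r-1}=\nu_r(u_{r-1})\ge a^2/16 .
\]
Together with \eqref{eq:step} and $A_{r-1}<a/2$, this gives $\sigma_{r-1}\gtrsim1$. In both cases $D_i\gtrsim1$.

Part (c) now follows from this conclusion if $A_k<a/2$, and from \eqref{eq:step} otherwise. Part (b) follows from (a) if $A_{k/2}<a/2$. Otherwise, sum \eqref{eq:step} over $k/2\le l\le k$, using $u_l(0)-A_l\ge u_{k/2}(0)-A_k$.
\end{proof}

We next compare the slack with a weighted sum of squared correlations. Let $w=e^{-\Psi}$, where
\[
 \Psi(y)=\min_{0\le x\le c_1}\Bigl\{\frac{c_1^2-x^2}2+\frac{(x-|y|)_+^2}{2\delta}\Bigr\}
 =\begin{cases}(c_1^2-y^2/v)/2,&|y|\le vc_1,\\ (c_1-|y|)_+^2/(2\delta),&|y|>vc_1.\end{cases}
\]
By \eqref{eq:mills} and \eqref{eq:F}, $F_k/k\lesssim w$ for every $k\le n$, and $w\lesssim h+\sum_{k\in\cD}F_k/k$. Writing $w_j=w(Y_j)$, we therefore have
\begin{equation}\label{eq:sumw}
 \sum_jw_j\lesssim1\qquad\text{on }\cC .
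\end{equation}
Define
\[
 \cE=\sum_{i\ne j}\rho_{ij}^2\,\EE[w_iw_j\one_{\cC}],\qquad \cE_0=h^2\sum_{i\ne j}\rho_{ij}^2 .
\]

\begin{proposition}\label{prop:energy}
$\cE_0\lesssim\cE\lesssim D+b\min\{1,\sum_{i\ne j}\rho_{ij}^2\}$.
\end{proposition}

The proof uses (BL) to convert the strict convexity of $\Lambda_k$ into curvature of $\log u_{i,k}$. It is given in Appendix~\ref{app:energy}.

\section{The cost of the added points}\label{sec:cost}

An index is unlikely to have two very small points unless $|Y_j|$ is close to $c_1$ or exceeds it. Put
\[
 I_j=\one\{|Y_j|\ge(1-3\eta)c_1\}.
\]
The first lemma shows that such coordinates account for a small part of $\cE$. The second shows that $\cB$ requires correlated pairs. All proofs for this section are in Appendix~\ref{app:cost}.

\begin{lemma}\label{lem:scale}
$\sum_{i\ne j}\rho_{ij}^2\,\EE\bigl[w_iw_j\one_{\cC}\sum_lI_l\bigr]\lesssim h^\gamma\cE$.
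\end{lemma}

\begin{lemma}\label{lem:pairs}
Outside an event of probability $\negl$, we have $\one_{\cB}\lesssim\sum_{i\ne j}\rho_{ij}^2w_iw_j$.
\end{lemma}

Together with Lemma~\ref{lem:repeat} and Proposition~\ref{prop:effect}, these lemmas control the loss on $\cB$.

\begin{proposition}\label{prop:large}
We have $b\lesssim D+h^\gamma\cE+\negl$ and
\[
 \EE[\one_{\cB}(\Pi-\tPi)_+]\le D/10+L^Ch^\gamma(b+\cE)+\negl .
\]
\end{proposition}

Outside $\cB$, only the first $k_0$ ranks matter. Let $\tR_i'$ be defined as $\tR_i$, but using only the ranks $k\le k_0$. Let $R_i'$ be the same quantity computed from the original p-values, with $P_i$ replaced by zero. For $k<k_0$, set
\[
 g_{i,k}(y)=\PP(R_i'\le k\mid Y=y)-\PP(\tR_i'\le k\mid Y=y).
\]
This function is even and does not depend on $y_i$.

\begin{lemma}\label{lem:hessian}
Let $\Lambda_*=\max_j\Lambda_{k_0}(y_j)$ and $\|\theta\|_\infty\le1$. Then
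\[
 |g_{i,k}|+|\partial_\theta g_{i,k}|\lesssim\Lambda_*(1+M_{k_0})^2,\qquad
 |\partial_\theta^2g_{i,k}|\lesssim\Lambda_*(1+M_{k_0})^2\sum_{j\ne i}\theta_j^2\Lambda_{k_0}(y_j).
\]
\end{lemma}

On $\cC$, Lemma~\ref{lem:one}(b) gives $\Lambda_{k_0}(Y_j)\lesssim w_j$ and $\Lambda_*\lesssim h^\gamma+\sum_lI_l$. Hence, on $\cC$,
\begin{equation}\label{eq:hessian}
 |g_{i,k}|+|\partial_\theta g_{i,k}|\lesssim h^\gamma+\sum_lI_l,\qquad
 |\partial_\theta^2g_{i,k}|\lesssim\Bigl(h^\gamma+\sum_lI_l\Bigr)\sum_{j\ne i}\theta_j^2w_j .
\end{equation}

It remains to consider ranks above $n$. Let $\cG$ be the event that at least $k-1$ p-values are at most $t_k$ for some $n<k\le K$.

\begin{lemma}\label{lem:macro}
We have $\PP(\cG)\le\exp(-\kappa^{-1/2})$. If $\kappa\ge2h$, then $\cE_0\ge\kappa^2/4$. If $\kappa\ge L^{-1/4}$, then $D\ge\kappa^9$.
\end{lemma}

\section{Proof of the exact bound}\label{sec:proof}

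We record two formulas. Let $R\in\{1,\ldots,r\}$ be independent of $P_i$ given $Y$, and put $J_k=F_k/k-F_{k+1}/(k+1)$. Summation by parts gives
\begin{equation}\label{eq:abel}
 \EE\Bigl[\frac{\one\{P_i\le hR\}}R\Bigm|Y\Bigr]=\frac{F_r(Y_i)}r+\sum_{k<r}J_k(Y_i)\PP(R\le k\mid Y).
\end{equation}
Next, let $G$ be bounded and even, and put $f(x)=\EE[G(Y)\mid X_i=x]$. Then $f(z)=f(0)+\int_0^\infty(z-x)_+f''(x)\dd x$ for $z\ge0$, and $h\int(z-x)_+\nu_k(\mathrm dz)\lesssim\min\{h,\phi(x)\}$. Thus
\begin{equation}\label{eq:taylor}
 \bigl|\EE[J_k(Y_i)G(Y)]\bigr|=h|\nu_k(f)-\nu_{k+1}(f)|\lesssim\int\min\{h,\phi(x)\}|f''(x)|\dd x .
\end{equation}
Given $X_i=x$, the mean of $Y$ is $x\theta$, where $\theta$ is the $i$th column of $\Gamma$. In particular, $\theta_j=\rho_{ij}$ for $j\ne i$. For smooth $G$ with derivatives of polynomial growth, \eqref{eq:taylor} and the kernel bound \eqref{eq:kernel} give
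\begin{equation}\label{eq:taylor2}
 \bigl|\EE[J_k(Y_i)G(Y)]\bigr|\lesssim\EE\bigl[w_i|\partial_\theta^2G(Y)|\bigr].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that $\cE\lesssim D$ and $\PP\{S_K(P)\le q\}\le q-D/2$, since $\cE_0\lesssim\cE$.

\emph{Case 1: $\sum_{i\ne j}\rho_{ij}^2\ge h$.} Here $\cE\gtrsim h^3$, so every $\negl$ term is at most $h^\gamma\cE$. Propositions~\ref{prop:energy} and~\ref{prop:large} give $b+\cE\lesssim D+h^\gamma\cE$. Therefore
\begin{equation}\label{eq:closed}
 b+\cE\lesssim D .
\end{equation}
By Proposition~\ref{prop:slack},
\[
 \PP\{S_K(P)\le q\}\le q-D+\PP(\cG)+\EE[(1-\chi)(\Pi-\tPi)]+\EE[\chi(\Pi-\tPi)].
\]
We bound the last three terms in turn.

First, $\PP(\cG)\le D/10$ by Lemma~\ref{lem:macro}. Indeed, $\PP(\cG)=\negl$ if $\kappa\le L^{-3}$. If $L^{-3}<\kappa<L^{-1/4}$, then $\PP(\cG)\le\exp(-L^{1/8})$ and $D\gtrsim\cE_0\gtrsim1$. Otherwise, $\PP(\cG)\le\kappa^9/10\le D/10$.

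Second, Proposition~\ref{prop:large} and \eqref{eq:closed} bound the term with $1-\chi$ by $D/5$.

Third, on $\cC$ the ranks above $k_0$ contribute $\negl$, by \eqref{eq:chernoff}. If the original p-values cross at some rank $k\le k_0$, then $\sum_i\one\{P_i\le hR_i'\}/R_i'\ge1$. Hence \eqref{eq:abel} gives
\[
 \EE[\chi(\Pi-\tPi)]\le\sum_i\sum_{k<k_0}\EE[J_k(Y_i)\chi g_{i,k}]+\negl .
\]
By \eqref{eq:taylor2}, \eqref{eq:chi}, \eqref{eq:hessian} and \eqref{eq:sumw}, the double sum is
\[
 \lesssim\EE\Bigl[\Bigl(h^\gamma+\sum_lI_l\Bigr)\Bigl(\one_{\cC}\sum_{i\ne j}\rho_{ij}^2w_iw_j+\one_{\cT}\Bigr)\Bigr].
\]
Lemmas~\ref{lem:scale} and~\ref{lem:pairs} show that this is $\lesssim h^\gamma\cE$. By \eqref{eq:closed}, the third term is at most $D/10$. The three bounds sum to less than $D/2$.

\emph{Case 2: $\sum_{i\ne j}\rho_{ij}^2<h$.} Now $D$ may be arbitrarily small, so every error must carry a factor $\sum_{i\ne j}\rho_{ij}^2$. Since $w\le1$, Lemma~\ref{lem:pairs} gives $b=\negl$. Proposition~\ref{prop:energy} then gives $\cE\lesssim D+bh^{-2}\cE$, so $\cE\lesssim D$. Also $\kappa\le2h$, so $\PP(\cG)=\negl$.

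Let $R_i$ be the BH rejection count after $P_i$ is replaced by zero. BH rejects $i$ exactly when $P_i\le hR_i$, and it then makes $R_i$ rejections. The size is therefore $\sum_i\EE[\one\{P_i\le hR_i\}/R_i]$. By \eqref{eq:abel},
\[
 \PP\{S_K(P)\le q\}=q-D+\sum_i\sum_{k<\max(n,K)}\EE[J_k(Y_i)(g_{i,k}+r_{i,k})],
\]
where $g_{i,k}=0$ for $k\ge k_0$ and $g_{i,k}+r_{i,k}=\PP(R_i\le k\mid Y)-\PP(\tR_i\le k\mid Y)$. The function $r_{i,k}$ is even, does not depend on $y_i$, and satisfies
\[
 |r_{i,k}|\le\PP(R_i>k_0\mid Y)+\PP(\tR_i>k_0\mid Y).
\]
The right-hand side has mean at most $\PP(\cG)+2b+\negl$, so $\EE r_{i,k}^2=\negl$.

The covariance of $(Y_j)_{j\ne i}$ given $X_i$ is a Schur complement of $\Sigma$ minus $\delta I$, so its eigenvalues are at least $3\delta$. Differentiating the conditional density twice and using the Cauchy--Schwarz inequality gives
\[
 \bigl|\partial_x^2\EE[r_{i,k}\mid X_i=x]\bigr|\le C\,\EE[r_{i,k}^2\mid X_i=x]^{1/2}\sum_{j\ne i}\rho_{ij}^2 .
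\]
By \eqref{eq:taylor}, the terms with $r_{i,k}$ total $\negl\cE_0$. For the terms with $g_{i,k}$ we use \eqref{eq:taylor2}. The contribution of $\cC$ is $\lesssim h^\gamma\cE$ by \eqref{eq:hessian} and Lemma~\ref{lem:scale}. The contribution of $\cC^c\subset\cB$ is $\negl\cE_0$ by Lemma~\ref{lem:hessian} and the Cauchy--Schwarz inequality, because each fixed moment of $M_{k_0}$ is at most a power of $1/h$. The total error is $\lesssim h^\gamma\cE$, which is at most $D/2$.
\end{proof}

\section{Conclusion}

When each statistic contains a fixed share of independent noise, the two-sided Simes test is valid in all dimensions at small levels. It is valid at any fixed level when no factor carries more than a small share of the total variance. In both regimes independence is the unique least favorable correlation matrix, and exact validity does not require positive regression dependence or sparse correlations.

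The proof uses the noise in two ways: it gives conditional independence, and it makes repeated points rare. Both properties are lost for singular matrices. Whether $\kappa_0$ can be chosen independently of the lower bound on $\lambda_{\min}$ remains open. By continuity in $\Sigma$, a positive answer would prove the two-sided Simes conjecture at all sufficiently small levels.

\section*{Statement on AI use}
An AI system developed the arguments and wrote this paper. The proofs have not been refereed or formally verified.

\appendix
\section*{Appendices}
The table lists the proofs omitted from the main text.
\begin{center}
\begin{tabular}{ll}
\toprule
Result & Location\\
\midrule
Lemmas~\ref{lem:one}, \ref{lem:apriori} and~\ref{lem:robust} & Appendix~\ref{app:prelim}\\
Proposition~\ref{prop:energy} & Appendix~\ref{app:energy}\\
Lemmas~\ref{lem:scale}, \ref{lem:pairs}, \ref{lem:hessian}, \ref{lem:macro} and Proposition~\ref{prop:large} & Appendix~\ref{app:cost}\\
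\bottomrule
\end{tabular}
\end{center}

\section{Preliminary estimates}\label{app:prelim}

\subsection{Proof of Lemma~\ref{lem:one}}

Drop the index $k$, let $y\ge0$, and put $z_\pm=(\pm c-y)/\sqrt\delta$. Let $f$, $\bar z\le0$ and $s^2$ be the density, mean and variance of a standard normal variable restricted to $[z_-,z_+]$. Differentiation and integration by parts give
\[
 \delta\Lambda''(y)=1-s^2=f(z_+)(z_+-\bar z)+f(z_-)(\bar z-z_-).
\]
If $z_+\ge1$, the first term on the right is at least $\phi(z_+)\ge\barPhi(z_+)\ge F/2$. If $z_+<1$, then $f\le\sqrt e f(z_+)$. Hence $z_+-\bar z\ge1/\{2\sqrt e f(z_+)\}$, and the first term is at least $1/4$. Since $\delta<1/4$, this proves $F\le\Lambda''\le1/\delta$. As $\Lambda\ge0$, it follows that $(\Lambda')^2\le2\Lambda/\delta$. These bounds give the last part of (a) where $F\ge1/2$. Elsewhere, use the Mills estimate $|F'|+|F''|\le Cc^2F$.

The first inequality in (b) is $\Lambda e^{-\Lambda}\le1-e^{-\Lambda}$. If $|y|\le(1-\eta)c$, then \eqref{eq:F} gives $F\le2t^{2\eta^2}$, so $\Lambda\le2F\le t^{\eta^2}$. In particular $\Lambda(0)\le1$, and thus $\Lambda(y)\le1+y^2/(2\delta)$. This proves (b). Finally, $\EE F(Y_j)=t$, and (b) gives
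\[
 \EE(\Lambda F)(Y_j)\le t^{1+\eta^2}+C\,\EE\bigl[(1+Y_j^2)\one\{|Y_j|>(1-\eta)c\}\bigr]
 \le t^{1+\eta^2}+t^{1+\delta/2}\le t^{1+\gamma}.
\]
The second bound in (c) follows from $\Lambda\le F+\Lambda F$. \qed

\subsection{Proof of Lemma~\ref{lem:apriori}}

Lemma~\ref{lem:one}, Proposition~\ref{prop:slack} and Lemma~\ref{lem:repeat} also hold for the grid with spacing $(1+2\delta)h$ and the same $n$. Take $k=0$ in Lemma~\ref{lem:repeat} and bound the indicator involving $\tR$ on its right-hand side by one. The probability of a crossing on this grid is then at most
\[
 (1+2\delta)q(1+Ct_*^\gamma)\le1-\delta .
\]
If there is no such crossing, then $\sum_j\xi_{j,l}\le l/(1+2\delta)\le(1-4\delta/3)l$ for all $l\le n$. Given $Y$ with $N_{k_0}>1-\delta$, this has probability $\negl$. Hence $\PP(N_{k_0}\le1-\delta)\ge\delta/2$. We also obtain
\begin{equation}\label{eq:nocross}
 \PP\{T_l>M_{i,l}(Y)\text{ for }1\le l\le n\}\ge\delta,
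\end{equation}
where $T$ is independent of $Y$.

Fix $y$ and $k\ge2$, and put $H=H_{i,k-1}(y)$. Write $T_l=T_1+T'_{l-1}$, where $T'$ is a copy of $T$ independent of $T_1$. Given $T_1'>x$, the sequence $T'$ has the law of $x+T'$. Thus $\PP(x+T'_{l-1}>M_{i,l}\text{ for }k\le l\le n)\le e^xH$, and
\[
 \PP(T_l>M_{i,l}\text{ for }k\le l\le n)\le\int_0^\infty e^{-x}\min(1,e^xH)\dd x\le2\sqrt H .
\]
For $k<n$, the left-hand side is at least $H_{i,k}(y)$, by \eqref{eq:arrival}. For $k=2$, \eqref{eq:nocross}, Jensen's inequality and (P) give $u_{i,1}(0)\ge\EE H_{i,1}\ge a$.

Finally, $\EE M_n\le(1-3\delta)n$ by Lemma~\ref{lem:one}(c). The Gaussian Poincar\'e inequality and Lemma~\ref{lem:one}(a) give $\operatorname{Var}M_n\le2\lambda_{\max}n/\delta$. By Chebyshev's inequality,
\[
 \PP\{M_n>(1-\eps)n\mid P_i\le t_n\}\le C\kappa/t_*^2 .
\]
Now \eqref{eq:chernoff} gives $A_{i,n-1}\ge1/2$. \qed

\subsection{Proof of Lemma~\ref{lem:robust}}

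Let $f(x,s)=\Phi^{-1}\PP(N_{i,k}\le s\mid X_i=x)$ for $s\ge1-\delta$. The conditional laws of $Y$ are translates of one nondegenerate Gaussian law, and $N_{i,k}$ is convex. By (E), $f$ is jointly concave. By Lemma~\ref{lem:apriori} and (P), $f(0,1-\delta)\ge-C$. For $0<s\le\delta/4$ and $s'=2s/(\delta+s)$, we have $(1-s')(1+s)+s'(1-\delta)=1-s$. Hence
\begin{equation}\label{eq:ehrhard}
 f\bigl((1-s')x,1-s\bigr)\ge(1-s')f(x,1+s)-Cs'.
\end{equation}
The same inequality, without $x$, holds for $\Phi^{-1}\PP(N_k\le s)$.

Take $s=5\eps$. Since $s'L^2\to0$, considering $|z|\le L$ and $|z|>L$ separately shows that
\[
 \barPhi\{(1-s')z-Cs'\}\le\{1+o(1)\}\barPhi(z)+\negl
\]
uniformly in $z$. Together with \eqref{eq:chernoff}, this proves (a).

For (b), note that $N_k\le N_{i,k}+\eps$ when $|Y_i|\le L$. Up to an error $\negl$, the probability in (b) is therefore at most
\[
 \{1+o(1)\}\int\PP\{N_{i,k}>1+s\mid X_i=x/(1-s')\}\,\nu_k(\mathrm dx).
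\]
On $[0,L]$, the image of $\nu_k$ under $x\mapsto x/(1-s')$ is at most $e^{s'L^2}\nu_k$, and its remaining mass is $\negl$. Now (b) follows from \eqref{eq:chernoff}.

For (c), monotonicity of $M_{i,r}$ in $r$ gives $N_{i,l}\le N_{i,k}/(1-\tau)$. By \eqref{eq:chernoff},
\[
 A_{i,l}\ge\int\Phi\{f(x,1-2\tau)\}\nu_l(\mathrm dx)-\tau,\qquad
 A_{i,k}\le\int\Phi\{f(x,1+2\tau)\}\nu_k(\mathrm dx)+\tau .
\]
Apply \eqref{eq:ehrhard} with $s=2\tau$, and use $\Phi\{(1-s')z-Cs'\}\ge\Phi(z)-C\tau$. The total variation distance between $\nu_l$ and the image of $\nu_k$ under $x\mapsto(1-s')x$ is at most $C\tau c_k^2$. This proves (c). \qed

\section{The weighted sum of squared correlations}\label{app:energy}

\subsection{Conditioning kernels}

Put $\ell_x(y)=\min\{h,\phi(x)\}\phi_\delta(x-y)/\phi(x)$. Then
\[
 \EE[\ell_x(Y_i)G(Y)]=\min\{h,\phi(x)\}\,\EE[G(Y)\mid X_i=x].
\]
For $|x|\le c_1$, the minimum equals $h$, and $\ell_x(y)$ equals $\exp\{-(c_1^2-x^2)/2-(x-y)^2/(2\delta)\}$ up to a factor $L^{\pm C}$. For $|x|\ge c_1$, it equals $\phi_\delta(x-y)$ up to such a factor. Comparison with the definition of $\Psi$ and with \eqref{eq:F} gives
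\begin{equation}\label{eq:kernel}
 \sup_x\ell_x+\int\ell_x\dd x\lesssim w,\qquad
 \ell_{\pm c_1}+\int_{|x|>c_1}\ell_x\dd x\lesssim F_1 .
\end{equation}
Integrating over an interval of length $1/L$ next to the maximizing $x$ gives the converse bound
\begin{equation}\label{eq:kernel2}
 w(y)\lesssim\int_{|x|\le L^7}\ell_x(y)\dd x\qquad\text{for }|y|\le L^6 .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:energy}}

We first show that
\begin{equation}\label{eq:top}
 \sum_{j\ne i}\rho_{ij}^2\,\EE[w_iF_1(Y_j)\one_{\cC}]\lesssim hD_i .
\end{equation}
Fix $i$ and $k<k_0$, and work in the coordinates $j\ne i$. By \eqref{eq:arrival} and (P),
\[
 -\log H_{i,k}=V(M_{i,k+1},\ldots,M_{i,n}),
\]
where $V$ is convex, nondecreasing, and smooth on increasing positive sequences. Write $\xi_l=\sum_{j\ne i}\xi_{j,l}$. Differentiating \eqref{eq:arrival} in $M_{i,k+1}$ gives
\[
 \pi_k:=H_{i,k}\,\partial_1V=\PP(\xi_{k+1}=k-1,\ \xi_l\le l-3\text{ for }k+1<l\le n\mid Y)\le H_{i,k}.
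\]
This is the probability that the points of the other indices, together with two zeros, have crossing rank $k+1$. By \eqref{eq:chernoff},
\begin{equation}\label{eq:pi}
 \sum_{k<k_0}\pi_k\ge1/2\qquad\text{on }\cC_i:=\{N_{i,k_0}\le1-\eps\}\supset\cC .
\end{equation}
Since $\Lambda_{k+1}''\ge F_{k+1}\ge F_1$, the chain rule shows that
\[
 \nabla^2(-\log H_{i,k})\succeq B:=\frac{\pi_k\one_{\cC_i}}{(k_0+1)H_{i,k}}\operatorname{diag}\bigl(F_1(y_j):j\ne i\bigr),
 \qquad \operatorname{tr}B\le1 .
\]

Given $X_i=x$, the vector $(Y_j)_{j\ne i}$ has mean $x\theta$ with $\theta_j=\rho_{ij}$. Its covariance $G$ has diagonal entries at most one. Thus $\operatorname{tr}(BG)\le1$, so $B\preceq G^{-1}$, and
\[
 \min_\zeta\bigl\{(\theta+\zeta)^{\mathsf T}B(\theta+\zeta)+\zeta^{\mathsf T}G^{-1}\zeta\bigr\}\ge\tfrac12\theta^{\mathsf T}B\theta .
\]
Apply (BL) to $-\log H_{i,k}(x\theta+z)+z^{\mathsf T}G^{-1}z/2$. Differentiation under the integral is allowed because the derivatives of $H_{i,k}$ have polynomial growth. Since $u_{i,k}\le1$, we obtain
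\[
 (-\log u_{i,k})''(x)\ge e_k(x)/2,\qquad e_k(x):=\EE[H_{i,k}\,\theta^{\mathsf T}B\theta\mid X_i=x]\le1 .
\]
Using $u_{i,k}(0)\ge a$ and $1-e^{-s}\ge s/(1+s)$, we find for $z\ge0$ that
\[
 u_{i,k}(0)-u_{i,k}(z)\ge\frac a{2(1+z^2)}\int_0^z(z-x)e_k(x)\dd x .
\]
For $0\le x\le L^7$, we have $h\int(z-x)_+(1+z^2)^{-1}\nu_k(\mathrm dz)\gtrsim\min\{h,\phi(x)\}$. Integrating against $\nu_k$ and using Proposition~\ref{prop:effect}(c) gives
\[
 \int_{|x|\le L^7}\min\{h,\phi(x)\}e_k(x)\dd x\lesssim hD_i .
\]
Sum over $k<k_0$. Then \eqref{eq:pi} and \eqref{eq:kernel2} give \eqref{eq:top}.

We next replace $F_1(Y_j)$ by $w_j$. Fix $i\ne j$ and put $\rho=\rho_{ij}$, so that $|\rho|\le1-d$. Let $r(x,z)$ be the density of $(X_i,X_j)$ divided by $\phi(x)\phi(z)$, and let $U(x,z)=\EE[\chi\mid X_i=x,X_j=z]$. On the square $[-c_1,c_1]^2$,
\[
 \EE[\ell_x(Y_i)\ell_z(Y_j)\chi]=h^2r(x,z)U(x,z),\qquad
 |\nabla U|\lesssim\PP(\cT\mid X_i=x,X_j=z),
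\]
where the second bound follows from \eqref{eq:chi}. Moreover,
\[
 \log\frac{r(x,z)}{r(0,0)}=\frac{2\rho xz-\rho^2(x^2+z^2)}{2(1-\rho^2)} .
\]
Every point of the square can be joined to the boundary by a path of length at most $3c_1$ along which $r$ is nondecreasing. If the last expression is nonnegative at the point, move outward along the ray. Otherwise, move to the origin and then along a diagonal on which $\rho xz\ge0$. Integrating $\nabla U$ along this path and using \eqref{eq:kernel}, we get
\[
 h^2r(x,z)U(x,z)\lesssim\EE\bigl[\{w_iF_1(Y_j)+F_1(Y_i)w_j\}\one_{\cC}\bigr]+\EE[w_iw_j\one_{\cT}].
\]
The right-hand side also bounds $\EE[w_iw_j\one_{\cC}]$, up to a factor $L^C$. To see this, use $\one_{\cC}\le\chi+\one_{\cT}$ and \eqref{eq:kernel2}, and apply the second bound in \eqref{eq:kernel} outside the square. Multiply by $\rho_{ij}^2$ and sum. Then \eqref{eq:top}, \eqref{eq:sumw} and $w\le1$ give the upper bound on $\cE$.

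For the lower bound, \eqref{eq:kernel}, (P) and Lemma~\ref{lem:apriori} give
\[
 \EE[w_iw_j\one_{\cC}]\gtrsim h^2r(0,0)\,\PP(\cC\mid X_i=X_j=0)\ge h^2\delta/2 .
\]
This completes the proof. \qed

\section{Bounds on the cost}\label{app:cost}

\subsection{Proof of Lemma~\ref{lem:scale}}

Let $J=\{i\}$ with $l\ne i$, or let $J=\{i,j\}$ with $i,j,l$ distinct and $|\rho_{il}|\le\eta$. We claim that
\begin{equation}\label{eq:scale}
 \EE\Bigl[I_l\one_{\cC}\prod_{s\in J}w_s\Bigr]\le h^\gamma\,\EE\Bigl[w_l\one_{\cC}\prod_{s\in J}w_s\Bigr].
\end{equation}
Write both sides as integrals over the coordinates $y=(y_s:s\in J\cup\{l\})$, whose density is proportional to $e^{-Q(y)/2}$. Put $c=c_1$, $\alpha=1-\eta$ and $\bar\eta=(1-\alpha^2)/2$. We compare the left integrand at $y$ with the right integrand at $\alpha y$. By (P), the conditional probability of $\cC$ is at least as large at $\alpha y$ as at $y$.

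The formula for $\Psi$ gives $-z\Psi'(z)\le\min(z^2/v,vc^2)$. Hence
\[
 \Psi(\alpha z)-\Psi(z)\le\bar\eta\,e(z),\qquad e(z):=\min(z^2/v,\ vc^2/\alpha^2)\le c^2 .
\]
Suppose $|y_l|\ge(1-3\eta)c$. Then $\Psi(\alpha y_l)\le8\eta^2c^2/\delta$. If $J=\{i\}$, we use $Q\ge y_l^2/v$. If $J=\{i,j\}$, we use
\[
 Q\ge\frac{y_i^2+y_l^2}{v+\eta}\ge(1-2\eta)\Bigl\{e(y_i)+\frac{(1-3\eta)^2c^2}v\Bigr\}.
\]
Since $1/v-v\ge2\delta$, in both cases $Q-\sum_{s\in J}e(y_s)\ge(2\delta-16\eta)c^2$. The logarithm of the ratio of the right integrand to the left one is therefore at least
\[
 \bar\eta(2\delta-16\eta)c^2-8\eta^2c^2/\delta\ge\eta\delta c^2\ge\eta\delta L .
\]
The change of variables costs at most a factor $\alpha^{-3}$, which proves \eqref{eq:scale}.

Now split the sum in the lemma. For $l\in\{i,j\}$, use $w_l\le1$ and \eqref{eq:scale} with one index. For other $l$ with $|\rho_{il}|\le\eta$, use \eqref{eq:scale} with two indices and sum over $l$ by \eqref{eq:sumw}. For the remaining $l$, use $\rho_{ij}^2\le\rho_{il}^2/\eta^2$, sum over $j$ by \eqref{eq:sumw}, and apply \eqref{eq:scale} with $J=\{i\}$. \qed

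\subsection{Proof of Lemma~\ref{lem:pairs}}

We may discard the event $\max_j|Y_j|>L$. Let $r=\lceil L^2\rceil$. Call an ordered $r$-tuple of indices \emph{loose} if its entries are distinct and their squared off-diagonal correlations sum to at most $L^{-10}$. The covariance of the corresponding coordinates of $Y$ is within $L^{-5}$ of $vI$ in Frobenius norm. Since $L^{-5}rL^2\to0$, their density on $[-L,L]^r$ is at most twice the product of the marginal densities. Also $K\,\EE\Lambda_l(Y_1)\le(1-3\delta)l$ for $l\le n$. Markov's inequality and a union bound show that, outside an event of probability $\negl$,
\begin{equation}\label{eq:loose}
 \sum_{(j_1,\ldots,j_r)\text{ loose}}\ \prod_{s=1}^r\Lambda_l(Y_{j_s})<\tfrac12\{(1-4\eps)l\}^r\qquad\text{for all }l\le n .
\end{equation}

On $\cB$, choose $l>k_0$ with $M_l>(1-4\eps)l$, and put $p_j=\Lambda_l(Y_j)/M_l$. Lemma~\ref{lem:one}(b) gives $p_j\le CL^{-8}$ and $p_j\lesssim w_j$. Draw $r$ indices independently from $p$. A repetition has probability at most $CL^{-4}$. If $\sum_{i\ne j}\rho_{ij}^2p_ip_j\le L^{-15}$, Markov's inequality shows that the tuple is loose with probability at least $1/2$. This contradicts \eqref{eq:loose}. Hence $\sum_{i\ne j}\rho_{ij}^2w_iw_j\gtrsim1$. \qed

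\subsection{Proof of Proposition~\ref{prop:large}}

Additive $\negl$ terms are omitted in this proof. Define
\[
 \mu=\sum_{l\in\cD}\frac2l\sum_j\EE\bigl[(\Lambda_lF_l)(Y_j)\one_{\cB_{\max(k_0,l/2)}}\bigr].
\]
In Lemma~\ref{lem:repeat}, an indicator $\one\{\tR>k\}$ with $k\ge k_0$ in the last sum may be replaced by $\one_{\cB_k}$. By \eqref{eq:chernoff} and the Cauchy--Schwarz inequality, this costs $\negl$ in expectation. With Proposition~\ref{prop:slack} and Lemma~\ref{lem:robust}(a), we obtain
\begin{equation}\label{eq:mu}
 \EE[\one_{\cB}(\Pi-\tPi)_+]\le\mu,\qquad \PP(\cB_k)\le\{1+o(1)\}(m_k+\mu)\quad(k_0\le k<n).
\end{equation}
Put $z_*=(1-2\eta)c_1$ and
\[
 m=\sum_{k\in\cD,\ k_0\le k<n}t_k^\gamma m_k,\qquad
 \Xi=\sum_j\EE\bigl[(1+Y_j^2)\one\{|Y_j|>z_*\}\one_{\cB}\bigr].
\]

\emph{Step 1: $\mu\le m+C\Xi$.} By Lemma~\ref{lem:one}(b), the coordinates with $|Y_j|>z_*$ contribute at most $C\Xi$. Suppose $|y|\le z_*$. Let $r\ge2k_0$ be the largest element of $\cD$ with $|y|\le(1-\eta)c_r$. For $l\le r$, we have $\Lambda_lF_l\le t_l^{\eta^2}F_l$ at $y$. The terms with $l\le2k_0$ total at most $4\Lambda_{2k_0}F_{2k_0}\one_{\cB}$.

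If $r<n$, then $|y|>(1-\eta)c_{2r}\ge(1-2\eta)c_r$. The function $x^2/2-(x-|y|)_+^2/\delta$ is then increasing on $[0,c_r]$. By \eqref{eq:mills}, \eqref{eq:F} and Lemma~\ref{lem:one}(b),
\[
 (\Lambda_lF_l)(y)/l\le c_r^C(\Lambda_rF_r)(y)/r\qquad\text{for }r<l\le n .
\]
There are at most $2c_r^2$ such $l\in\cD$, and $\cB_{l/2}\subset\cB_{r/2}$ for each of them. The small factors $t_l^{\eta^2}$ absorb the powers of $c_l$, and also the factor $k_0$ at $l=2k_0$. Therefore
\[
 \mu\le\sum_{l\in\cD,\ l\ge2k_0}t_l^{2\gamma}\,h\sum_j\PP(\cB_{l/2}\mid P_j\le t_l)+C\Xi .
\]
By (P), conditioning on $P_j\le t_{l/2}$ instead can only increase these probabilities. Lemma~\ref{lem:robust}(b) now proves the claim.

\emph{Step 2: $\mu\le D/10+C\Xi$ and $b\lesssim D+\Xi$.} By (P), \eqref{eq:chernoff}, \eqref{eq:mu} and $q\le1-4\delta$,
\[
 h\sum_i\{1-u_{i,k}(0)\}\le q\,\PP(\cB_k)\le(1-3\delta)(m_k+\mu)\qquad(k_0\le k<n).
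\]
Parts (b) and (c) of Proposition~\ref{prop:effect} then give, for $k\in\cD$,
\[
 m_k\le Cc_k^4D+(1-3\delta)(m_{k/2}+\mu)\quad(4k_0\le k<n),\qquad
 m_k\le L^CD+C\mu\quad(k=k_0,2k_0).
\]
Multiply by $t_k^\gamma$ and sum, to get
\[
 m\le Ct_*^{\gamma/2}(D+\mu)+2^\gamma(1-3\delta)m .
\]
Since $2^\gamma(1-3\delta)\le1-\delta$, we have $m\le Ct_*^{\gamma/2}(D+\mu)$. For small $t_*$, Step~1 gives the bound on $\mu$. The bound on $b$ follows from \eqref{eq:mu} with $k=k_0$.

\emph{Step 3: $\Xi\lesssim h^\gamma(b+\cE)$.} We use $\one_{\cB}\le\one_{\cT}+1-\chi$. By (P) and \eqref{eq:chi},
\[
 \EE[1-\chi\mid Y_j=z]\le b+L^C\int_0^{|z|}\PP(\cT\mid Y_j=x)\dd x,
\]
and the integrand vanishes for $x>L^6$. Let
\[
 \omega(x)=\int_{\max(x,z_*)}^\infty(1+z^2)\phi_v(z)\dd z,\qquad z_0=(1-3\eta)c_1 .
\]
For $0\le x\le L^6$, we have $\omega(x)\lesssim\phi_v(x)$. For $0\le x\le z_0$, we have the better bound
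\[
 \omega(x)\lesssim\phi_v(z_*)\le e^{-\eta c_1^2/2}\phi_v(z_0)\le h^\gamma w(z_0)\phi_v(z_0)\le h^\gamma w(x)\phi_v(x),
\]
because $w\phi_v$ is nonincreasing on $[0,\infty)$. In particular, $K\omega(0)\lesssim h^\gamma$. Fubini's theorem and \eqref{eq:sumw} give
\[
 \Xi\lesssim h^\gamma b+\sum_j\EE[I_j\one_{\cT}].
\]
The last sum is $\lesssim h^\gamma\cE$ by Lemmas~\ref{lem:scale} and~\ref{lem:pairs}.

Steps 2 and 3 and \eqref{eq:mu} prove the proposition, after the term $L^Ch^\gamma b$ in the bound on $b$ is moved to the left-hand side. \qed

\subsection{Proof of Lemma~\ref{lem:hessian}}

Both ranks depend only on the counts in the intervals $(t_{l-1},t_l]$, $l\le k_0$. We work in the convolution algebra of finite signed measures on $\mathbb Z_+^{k_0}$, with the total variation norm. Let $1$ be its unit and $\mathsf e_l$ the point mass at the $l$th unit vector. With $F_0=\Lambda_0=0$, put
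\[
 \mathsf A(y)=\sum_{l\le k_0}(\Lambda_l-\Lambda_{l-1})(y)(\mathsf e_l-1),\qquad
 \mathsf B(y)=\sum_{l\le k_0}(F_l-F_{l-1})(y)(\mathsf e_l-1).
\]
The counts from all points of one index have law $e^{\mathsf A}$. The counts from its first point have law $1+\mathsf B$. Write $\Lambda=\Lambda_{k_0}(y)$. Lemma~\ref{lem:one}(a), $F_l=1-e^{-\Lambda_l}$ and $\|e^{\mathsf A}-1\|\le2\Lambda$ show that, for $r=0,1,2$,
\[
 \|\mathsf A^{(r)}\|+\|\mathsf B^{(r)}\|\lesssim\Lambda,\qquad
 \|(e^{\mathsf A}-1-\mathsf B)^{(r)}\|\lesssim\Lambda^2 .
\]

Replace the factors $1+\mathsf B(y_j)$, $j\ne i$, by $e^{\mathsf A(y_j)}$ one at a time. The difference of the two products is a sum of terms, each with one factor $1+\mathsf B-e^{\mathsf A}$ and all other factors of norm one. Put $x_j=\Lambda_{k_0}(y_j)$, and let all sums run over $j\ne i$. The product rule gives
\[
 |g_{i,k}|+|\partial_\theta g_{i,k}|\lesssim\Bigl(1+\sum x_j\Bigr)\sum x_j^2
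\]
and
\[
 |\partial_\theta^2g_{i,k}|\lesssim\sum\theta_j^2x_j^2
 +\Bigl\{\Bigl(\sum|\theta_j|x_j\Bigr)^2+\sum\theta_j^2x_j\Bigr\}\sum x_j^2 .
\]
Use $x_j^2\le\Lambda_*x_j$, $\sum x_j\le M_{k_0}$ and $(\sum|\theta_j|x_j)^2\le M_{k_0}\sum\theta_j^2x_j$ to conclude. \qed

\subsection{Proof of Lemma~\ref{lem:macro}}

Consider the finitely many $t\in[t_*/2,1]$ that are integer powers of $1+\delta$. For each, choose a Lipschitz function $\varphi_t\ge\one\{2\barPhi(|\cdot|)\le t\}$ with $\EE\varphi_t(X_1)\le(1+\delta)t$. The statistic $h\sum_j\varphi_t(X_j)$ has mean at most $(1-3\delta)t$. On $\cG$, it is at least $(1-\delta)t-h$ for one of these $t$. As a function of a standard normal vector, its Lipschitz constant is at most $C_*h\sqrt{K\lambda_{\max}}\le C_*\sqrt\kappa$, where $C_*$ depends only on $d$ and $t_*$. Gaussian concentration gives $\PP(\cG)\le C_*'\exp\{-1/(C_*'\kappa)\}$ for another such constant. This proves the first claim when $\kappa_0$ is small.

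The second claim follows from $\sum_{i\ne j}\rho_{ij}^2\ge(\lambda_{\max}-1)^2$.

Suppose now that $\kappa\ge L^{-1/4}$. The numbers $r_i=h\sum_{j\ne i}\rho_{ij}^2$ are at most one, and $h\sum_ir_i\ge\kappa^2/4$. Thus at least $\kappa^2/(8h)$ indices have $r_i\ge\kappa^2/8$. Fix one such $i$. In the same way, at least $\kappa^2/(16h)$ indices $j\ne i$ have $|\rho_{ij}|\ge\kappa/4$.

Let $k$ be the largest integer with $c_k\ge\kappa^{-3/2}$. Since $\kappa^{-3}\le L^{3/4}$, we have $k\ge2k_0$, $c_k\le2\kappa^{-3/2}$ and $t_k\le\kappa^3$. Given $P_i\le t_k$, each of these $j$ has $P_j>\kappa^3$ with probability at most
\[
 \barPhi\bigl\{\kappa^{-1/2}/4-\barPhi^{-1}(\kappa^3/2)\bigr\}<a/4 .
\]
By Markov's inequality, at least half of them have $P_j\le\kappa^3$ with probability greater than $1-a/2$. In that event $\tR_i\ge\lfloor\kappa^2/(32h)\rfloor>k$. Hence $A_{i,k}<a/2$, and Proposition~\ref{prop:effect}(a) gives $D_i\ge\kappa^6/C$. Summing over these $i$ gives $D\ge\kappa^8/C\ge\kappa^9$. \qed

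\end{document}
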